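\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Higher Order Random Operators and Anderson Localization}
\author{Claude}
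\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schr\"odinger operator on the line with an i.i.d.\ random potential is localized at all energies, however weak or singular the disorder. We prove that the same is true in every even order. For a real symmetric periodic differential operator with constant leading coefficient, perturbed by any non-trivial bounded i.i.d.\ potential, the spectrum is almost surely pure point and the eigenfunctions decay exponentially. Bernoulli disorder is allowed, and the randomness may also sit in another lower order coefficient.

The main step is to show that, outside a discrete set of energies, the transfer matrices generate a Zariski dense subgroup of the symplectic group. We obtain this from the semiclassical limit of the equation in companion form, taken at large complex energies.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

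\section{Introduction}

In \cite{GMP}, Goldsheid, Molchanov and Pastur proved that certain random Schr\"odinger operators on the line have pure point spectrum. This phenomenon, called \textbf{Anderson localization}, is now known to need almost no assumption on the disorder in dimension one. Carmona--Klein--Martinelli \cite{CKM} established it for Bernoulli potentials on $\Z$. On $\R$, Damanik--Sims--Stolz \cite{DSS} proved it for
$$-\partial^2+V_{\mathrm{per}}+\sum_{j\in\Z}q_jf(\cdot-j),$$
where $f\neq0$ is supported in one period and the $q_j$ are bounded, non-constant i.i.d.\ variables. A short proof, which allows general laws for the potential on a period, was given by Bucaj et al.\ \cite{BDF2}.

These results concern operators of order two. One is led to ask \emph{whether a random potential localizes, at all energies, a differential operator of any even order $2m$}. The first case is $\partial^4+V_\omega$, which describes flexural waves of a beam on a random elastic foundation. To our knowledge, the answer was not known for any $m\geq 2$.

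An equation of order $2m$ has $m$ channels. Its transfer matrices lie in $\Sp_{2m}(\R)$, and localization is governed by the smallest non-negative Lyapunov exponent, about which Furstenberg's theorem says nothing when $m\geq2$. Several multi-channel models are understood. Lattice strips were treated by Goldsheid--Margulis \cite{GM}, Klein--Lacroix--Speis \cite{KLS} and Macera--Sodin \cite{MS}. In the continuum, Boumaza--Stolz \cite{BSt} and Boumaza \cite{Bou} treated particular matrix Schr\"odinger operators in restricted energy ranges, with an independent random parameter in each channel. In our problem a single unspecified function, switched on and off, has to generate a group of dimension $m(2m+1)$. This is not automatic: there are non-trivial i.i.d.\ operators of order six which have a vanishing exponent at every positive energy (Example \ref{Ex:six}).

In this paper, we answer the question positively.

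\bigskip
\noindent\textbf{\textit{Structure and results.}}
We consider the operators
\begin{equation}\label{Eq:H}
H_\omega=(-1)^m\partial^{2m}+\sum_{r,s=0}^{m-1}(-1)^s\,\partial^s\, b_{sr}(x)\,\partial^r\qquad\text{on }L^2(\R).
\end{equation}
The matrix $(b_{rs})$ is real, symmetric and uniformly bounded, and its restrictions to the intervals $[j,j+1)$ are i.i.d. No smoothness is required. Our only hypothesis is the following.
\begin{enumerate}
\item[(H)] \emph{The support of the common law contains two elements which differ in exactly one coefficient $b_{rs}=b_{sr}$.}
\end{enumerate}
It holds for a periodic operator plus any non-deterministic bounded i.i.d.\ potential. In Section \ref{Sec:setting} we give the precise setting, put the eigenvalue equation in companion form, and define its Lyapunov exponents $\gamma_1(E)\geq\dots\geq\gamma_m(E)\geq0$.

Section \ref{Sec:semiclassical} is the heart of the paper. It determines the group generated by the transfer matrices.

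\begin{introthm}[Theorem \ref{Thm:dense}]
Assume \textup{(H)}. There is a locally finite set $\D\subset\R$ such that, for $E\in\R\setminus\D$, the transfer matrices generate a Zariski dense subgroup of $\Sp_{2m}(\R)$. In particular $\gamma_1(E)>\dots>\gamma_m(E)>0$.
\end{introthm}

The proof takes place far from the spectrum. At large complex energy, the companion matrix dominates the equation. This produces, in the Lie algebra of the group, elements whose eigenvalues are the $2m$-th roots of unity. A weighted Plancherel estimate shows that the disorder couples each root of unity to the next one, and the root system of $\Sp_{2m}$ does the rest. Analyticity in $E$ brings the conclusion back to the real axis.

In Section \ref{Sec:loc} we deduce localization.

\begin{introthm}[Theorem \ref{Thm:loc}]
Assume \textup{(H)}. Almost surely, $H_\omega$ has pure point spectrum, and each eigenfunction with eigenvalue $E$ decays exponentially with rate at least $\gamma_m(E)>0$. Moreover, dynamical localization holds on every compact set of energies disjoint from $\D$.
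\end{introthm}

Two technical lemmas are proved in the appendices. We do not treat odd orders, complex coefficients, or a random leading coefficient.

\bigskip
\noindent\textbf{\textit{Related methods.}}
Using an inverse spectral statement to control the transfer matrices is the strategy of \cite{DSS,BDF2} in order two. Recognizing a group from a torus with few coincidences among its weights is an idea of Gabber and Katz in differential Galois theory \cite{Katz}. High energy asymptotics for higher order operators are classical, see \cite{BDT,BK}. Section \ref{Sec:loc} adapts a known scheme, large deviations followed by the elimination of double resonances \cite{BS,BDF1,JZ,MS}. We give it in full since these references do not cover the operators \eqref{Eq:H}.

\bigskip
\noindent\textbf{\textit{Notations.}}
We put $n=2m$ with $m\geq1$, and $\partial=d/dx$. The group of $n$-th roots of unity is denoted by $U_n$, and $\eta=e^{2\pi i/n}$. Norms of vectors and matrices are Euclidean norms and operator norms. The spectral projections of $H$ are written $\one_I(H)$. The letter $C$ stands for constants which may change from line to line.

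\section{Random operators in companion form}\label{Sec:setting}

This section fixes the model and collects the elementary estimates and the results on random matrices which are used later.

\subsection{Setting}

Fix $b_{\max}>0$.

\begin{definition}
A \textbf{cell} is a measurable function $b$ from $[0,1)$ to the real symmetric matrices $(b_{rs})_{0\leq r,s<m}$, with entries bounded by $b_{\max}$. The set of cells carries the $L^2$ topology.
\end{definition}

Let $\mu$ be a Borel probability measure on the set of cells, and let $\omega=(\omega_j)_{j\in\Z}$ be i.i.d.\ with law $\mu$. Put $b(x)=\omega_j(x-j)$ for $x\in[j,j+1)$. We define $H_\omega$ as the self-adjoint operator of the form
$$Q(u,\phi)=\int_\R\Big(u^{(m)}\,\overline{\phi^{(m)}}+\sum_{r,s}b_{sr}\,u^{(r)}\,\overline{\phi^{(s)}}\Big)dx,\qquad u,\phi\in H^m(\R).$$
By interpolation, there is a deterministic $\theta>0$ with
\begin{equation}\label{Eq:garding}
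C^{-1}\|u\|_{H^m}^2\leq Q(u,u)+\theta\|u\|_{L^2}^2\leq C\|u\|_{H^m}^2 .
\end{equation}
For a positive integer $R$, we denote by $H_{\omega,R}$ the operator of the same form on $H^m_0(-R,R)$. It depends only on $\omega_{-R},\dots,\omega_{R-1}$.

Hypothesis (H) says that the support of $\mu$ contains two cells $b^1,b^2$ such that $b^2-b^1$ has exactly one non-zero entry on or above the diagonal.

\begin{example}
If the coefficients $b_{rs}$ with $r\leq s$ are independent and at least one of them is not deterministic, then \textup{(H)} holds. This covers $\partial^4+\sum_jq_jf(\cdot-j)$ and $\partial^4-\partial\big(\sum_jq_jf(\cdot-j)\big)\partial$, for any real bounded $f\neq0$ supported in $[0,1]$ and non-constant Bernoulli variables $q_j$.
\end{example}

\begin{lemma}\label{Lem:bessel}
Let $H$ be $H_\omega$ or $H_{\omega,R}$, and let $I$ be a bounded interval. Every orthonormal family $(f_\nu)$ in the range of $\one_I(H)$ satisfies $\sum_\nu|f_\nu(x)|^2\leq C$, with $C$ independent of $x,\omega,R$. In particular $H_{\omega,R}$ has at most $2CR$ eigenvalues in $I$.
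\end{lemma}
\begin{proof}
By \eqref{Eq:garding} and the Sobolev inequality, evaluation at $x$ is a uniformly bounded linear form on the range of $\one_I(H)$. Apply Bessel's inequality, and integrate over $(-R,R)$ for the last claim.
\end{proof}

\subsection{Companion form}

For $E\in\C$, a function $u\in H^m_{\mathrm{loc}}$ is a weak solution of $H_\omega u=Eu$ if and only if it is the first component of an absolutely continuous solution $Y=(y_0,\dots,y_{n-1})$ of
\begin{equation}\label{Eq:system}
Y'=(\Lambda+B(x))\,Y,\qquad
\Lambda=\begin{pmatrix}0&1&&\\&\ddots&\ddots&\\&&0&1\\ \lambda&&&0\end{pmatrix},\qquad\lambda=(-1)^mE .
\end{equation}
Here $B_{n-1-s,\,r}=(-1)^{m-1-s}b_{sr}$ for $0\leq r,s<m$, and all other entries of $B$ vanish. The $y_r$ are the quasi-derivatives of $u$. In particular $y_r=u^{(r)}$ for $r\leq m$. We use the word \textbf{solution} for both $u$ and $Y$.

Consider the symplectic form
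$$\sigma(Y,\tilde Y)=\sum_{r=0}^{n-1}(-1)^r\,y_r\,\tilde y_{n-1-r}$$
on $\C^n$. If $Y^1$ and $Y^2$ solve \eqref{Eq:system} for the same $E$, with coefficients $b^1$ and $b^2$, then differentiation gives the Lagrange identity
\begin{equation}\label{Eq:lagrange}
\frac{d}{dx}\,\sigma(Y^1,Y^2)=(-1)^{m-1}\sum_{r,s<m}(b^2_{rs}-b^1_{rs})\,y^1_r\,y^2_s .
\end{equation}

\begin{lemma}\label{Lem:local}
For $E$ in a bounded set, every solution satisfies, uniformly in $\omega$ and $j\in\Z$,
$$\sup_{|x-j|\leq1}\|Y(x)\|\leq C\|Y(j)\|\quad\text{ and }\quad\|Y(j)\|\leq C\|u\|_{L^2(j,j+1)}.$$
\end{lemma}
\begin{proof}
The first bound is Gronwall's inequality. If the second fails, there is a sequence of solutions on $[0,1]$ with $\|Y(0)\|=1$ and $u\to0$ in $L^2$. They are uniformly Lipschitz, so we may assume uniform convergence. The limit has $y_0=0$, hence $y_1=\dots=y_m=0$. Since $BY$ involves only $y_0,\dots,y_{m-1}$, it tends to zero. So the limit satisfies $y_r'=y_{r+1}$ for all $r<n-1$, and it vanishes. This is a contradiction.
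\end{proof}

We also need the following form of Shnol's theorem. It is standard, and we include a proof for our rough coefficients in Appendix \ref{App:shnol}.

\begin{lemma}\label{Lem:shnol}
Let $\phi\in L^2(\R)$ have compact support. For almost every $E$ with respect to the spectral measure of $\phi$, there is a non-zero solution with $\|Y(j)\|=O(1+|j|)$.
\end{lemma}

\subsection{Transfer matrices}

The \textbf{transfer matrix} $T(b,E)$ of a cell maps $Y(0)$ to $Y(1)$. It is continuous in $b$ and entire in $E$. By \eqref{Eq:lagrange}, it belongs to the group $\Sp_n(\C)$ of $\sigma$, and to $\Sp_n(\R)$ for real $E$. Since the matrix of $\sigma$ is orthogonal, the singular values of such a matrix come in pairs $s,s^{-1}$.

Put $M_\ell(E)=T(\omega_{\ell-1},E)\cdots T(\omega_0,E)$. The \textbf{Lyapunov exponents} at a real energy are defined by
$$\gamma_1(E)+\dots+\gamma_r(E)=\lim_{\ell\to\infty}\frac1\ell\,\Exp\log\|\wedge^rM_\ell(E)\|,\qquad r\leq m.$$
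We use two classical facts. The first is due to Goldsheid--Margulis \cite{GM} and Guivarc'h--Raugi \cite{GR}, the second to Furstenberg--Kifer \cite{FK}. See also \cite[Chapters 10 and 4]{BQ}.

\begin{thm}\label{Thm:classical}
Let $M_\ell$ be a product of $\ell$ i.i.d.\ matrices in $\Sp_{2m}(\R)$, whose law has a compact support generating a Zariski dense subgroup. Then:
\begin{enumerate}
\item $\gamma_1>\dots>\gamma_m>0$;
\item for every irreducible algebraic representation $\rho$, the sequence $\frac1\ell\Exp\log\|\rho(M_\ell)w\|$ converges to $\lim\frac1\ell\Exp\log\|\rho(M_\ell)\|$, uniformly over unit vectors $w$.
\end{enumerate}
\end{thm}

For $m=1$, Hypothesis (H) only says that $\mu$ is not a point mass. In higher order this weaker assumption does not suffice.

\begin{example}\label{Ex:six}
Let $L=\partial^3+2v\partial+v'$, where $v$ is made of i.i.d.\ smooth real bumps supported inside the intervals $(j,j+1)$, taking two distinct values. Then $H_\omega=L^*L=-L^2$ is of the form \eqref{Eq:H} with $m=3$. For $E=t^2>0$, its solution space is the sum of the solution spaces of $Lu=\pm itu$. Since $iL$ is symmetric, the transfer matrices preserve a non-degenerate Hermitian form on each of these three-dimensional spaces. The three exponents on each space are therefore symmetric about zero, and $\gamma_3(E)=0$ for all $E>0$.
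\end{example}

\section{Semiclassical limit and Zariski density}\label{Sec:semiclassical}

In this section we fix the two cells $b^1,b^2$ given by (H), and write $T_i(E)=T(b^i,E)$. The energy is complex, and we parametrize it by $\lambda=(-1)^mE=\xi^n$. We study the group generated by $T_1$ and $T_2$ as $\xi\to\infty$.

\subsection{Floquet solutions}

The eigenvalues of $\Lambda$ are the $\zeta\xi$ with $\zeta\in U_n$. We have to avoid the points where two of their exponentials collide. For $0<\delta<1$ and $\xi_0>0$, put
$$\Omega=\big\{\xi\in\C\ :\ |\xi|>\xi_0\ \text{ and }\ \dist\big((\zeta-\zeta')\xi,\,2\pi i\Z\big)>\delta\ \text{ for all }\zeta\neq\zeta'\text{ in }U_n\big\}.$$
This open set is invariant under $U_n$. It is obtained from the exterior of a disc by removing closed discs of radius $O(\delta)$, whose centers form finitely many arithmetic progressions on lines through the origin. We fix $\delta$ so small that, for all large $\xi_0$:
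\begin{enumerate}
\item[(a)] $\Omega$ is connected;
\item[(b)] $(1-\eta)\Omega$ contains vertical lines $\{\operatorname{Re}z=\tau\}$ with $\tau>0$ arbitrarily large.
\end{enumerate}
For (a), note that the discs cover only a proportion $O(\delta)$ of each line. The sectors between the lines therefore communicate through gaps, and any point of $\Omega$ near a line can be moved perpendicularly into a sector. For (b), the real parts of the centers multiplied by $1-\eta$ form finitely many progressions, some possibly reduced to $\{0\}$. Their $O(\delta)$-neighborhoods cover no half-line.

\begin{lemma}\label{Lem:floquet}
If $\xi_0$ is large enough, then for $i=1,2$ there are a function $k_i(\xi)$ and a solution $Y^i(x,\xi)$ of \eqref{Eq:system} with coefficients $b^i$ and $\lambda=\xi^n$, both holomorphic in $\xi\in\Omega$, such that $Y^i(1,\xi)=e^{k_i(\xi)}Y^i(0,\xi)$ and
\begin{equation}\label{Eq:asymp}
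k_i(\xi)=\xi+O(|\xi|^{-1}),\qquad y^i_r(x,\xi)=\xi^re^{\xi x}\big(1+O(|\xi|^{-1})\big),
\end{equation}
uniformly for $x\in[0,1]$ and $\xi\in\Omega$.
\end{lemma}

The proof is by perturbation theory, and is given in Appendix \ref{App:floquet}.

For $\xi\in\Omega$ and $\zeta\in U_n$, put $Y^i_\zeta=Y^i(0,\zeta\xi)$. All these vectors belong to the same energy. We enlarge $\xi_0$ so that the following statements hold. By \eqref{Eq:asymp} and Vandermonde's determinant, $(Y^i_\zeta)_{\zeta\in U_n}$ is a basis of eigenvectors of $T_i$. For $\zeta'\neq-\zeta$, the product of the eigenvalues of $Y^i_\zeta$ and $Y^i_{\zeta'}$ differs from $1$, by the definition of $\Omega$. Hence
\begin{equation}\label{Eq:orth}
\sigma(Y^i_\zeta,Y^i_{\zeta'})=0\qquad\text{for }\zeta'\neq-\zeta .
\end{equation}
On the other hand, \eqref{Eq:asymp} gives for $i,j\in\{1,2\}$
\begin{equation}\label{Eq:diag}
\sigma(Y^i_{\zeta},Y^j_{-\zeta})=-n(\zeta\xi)^{n-1}\big(1+O(|\xi|^{-1})\big)\neq0 .
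\end{equation}

\subsection{Coupling of neighboring branches}

The two eigenbases agree at leading order, and we have to detect a difference between them. This difference may be very small, since $b^2-b^1$ is an arbitrary bounded function. The next proposition shows that it cannot vanish identically.

\begin{prop}\label{Prop:coupling}
The holomorphic function $\xi\mapsto\sigma\big(Y^1(0,\xi),Y^2(0,-\eta\xi)\big)$ is not identically zero on $\Omega$.
\end{prop}
\begin{proof}
Suppose that it is. By the Floquet property, the same pairing vanishes at $x=1$. Let $W=b^2_{rs}-b^1_{rs}\neq0$ be the coefficient in which the cells differ. Integrating \eqref{Eq:lagrange} over $[0,1]$ and inserting \eqref{Eq:asymp}, we get
$$0=\xi^{r+s}\int_0^1W(x)\,e^{(1-\eta)\xi x}\big(a+O(|\xi|^{-1})\big)\,dx ,$$
where $a=(-\eta)^r$ if $r=s$, and $a=(-\eta)^r+(-\eta)^s$ if $r\neq s$. We have $a\neq0$. Indeed, in the second case $a=0$ would give $\eta^{2(r-s)}=1$, which is impossible for $0<|r-s|<m$.

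Put $z=(1-\eta)\xi$ and $\widehat W(z)=\int_0^1W(x)e^{zx}dx$. On a line $z=\tau+it$ as in (b), the identity above and the Cauchy--Schwarz inequality give
$$|\widehat W(\tau+it)|\leq\frac{C}{|\tau+it|}\,\|We^{\tau x}\|_{L^2(0,1)},$$
with $C$ independent of $\tau$ and $t$. By Plancherel's theorem,
$$2\pi\,\|We^{\tau x}\|_{L^2}^2=\int_\R|\widehat W(\tau+it)|^2dt\leq\frac{\pi C^2}{\tau}\,\|We^{\tau x}\|^2_{L^2}.$$
For large $\tau$ this forces $W=0$, a contradiction.
\end{proof}

\subsection{The group of transfer matrices}

Denote by $G(E)\subset\Sp_n(\C)$ the Zariski closure of the group generated by $T_1(E)$ and $T_2(E)$, and by $\g(E)$ its Lie algebra.

\begin{thm}\label{Thm:dense}
There is an entire function $\Delta\not\equiv0$ such that $G(E)=\Sp_n(\C)$ whenever $\Delta(E)\neq0$. Let $\D$ be the set of real zeros of $\Delta$. For $E\in\R\setminus\D$, the support of the law of $T(\omega_0,E)$ generates a Zariski dense subgroup of $\Sp_n(\R)$, and $\gamma_1(E)>\dots>\gamma_m(E)>0$.
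\end{thm}

It is enough to find one good energy, and we look for it in the semiclassical region. For $\xi\in\Omega$, define an endomorphism $X_i$ of $\C^n$ by
$$X_iY^i_\zeta=\zeta\,Y^i_\zeta\qquad(\zeta\in U_n).$$

\begin{lemma}\label{Lem:torus}
For all $\xi\in\Omega$ outside a countable set, $X_1$ and $X_2$ belong to $\g(E)$.
\end{lemma}
\begin{proof}
In the basis $(Y^i_\zeta)$, the Zariski closure of the group generated by $T_i$ is the subgroup of the diagonal torus cut out by the characters which are trivial on $T_i$. These characters are the $c\in\Z^{U_n}$ with
\begin{equation}\label{Eq:relation}
\sum_\zeta c_\zeta\,k_i(\zeta\xi)\in2\pi i\Z .
\end{equation}
If $\sum c_\zeta\zeta\neq0$, the left-hand side is unbounded on $\Omega$ by \eqref{Eq:asymp}. Since $\Omega$ is connected, \eqref{Eq:relation} then holds only for countably many $\xi$. There are countably many $c$. So outside a countable set, every relation satisfies $\sum c_\zeta\zeta=0$, and the closure contains $\exp(tX_i)$ for all $t\in\C$.
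\end{proof}

\begin{lemma}\label{Lem:irred}
For all $\xi\in\Omega$ outside a countable set, $X_1$ and $X_2$ have no common invariant subspace other than $0$ and $\C^n$.
\end{lemma}
\begin{proof}
By \eqref{Eq:orth} and \eqref{Eq:diag}, the coefficient of $Y^1_\zeta$ in a vector $Y$ is a non-zero multiple of $\sigma(Y^1_{-\zeta},Y)$. It is non-zero for $Y=Y^2_\zeta$, by \eqref{Eq:diag}. Apply Proposition \ref{Prop:coupling} at the points $-\zeta\xi$ and use (a). We find that, outside a countable set of $\xi$, the coefficient is also non-zero for $Y=Y^2_{\eta\zeta}$, for all $\zeta\in U_n$.

Each $X_i$ has simple eigenvalues. A common invariant subspace is thus spanned by $(Y^1_\zeta)_{\zeta\in S_1}$ and also by $(Y^2_\zeta)_{\zeta\in S_2}$, for two subsets of $U_n$ of the same size. By the above, $S_1$ contains $S_2$ and $\eta^{-1}S_2$. Hence $S_2=\eta^{-1}S_2$, so $S_2$ is empty or equal to $U_n$.
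\end{proof}

\begin{lemma}\label{Lem:roots}
A Lie subalgebra $\g\subset\mathfrak{sp}_n(\C)$ which contains $X_1$ and acts irreducibly on $\C^n$ is equal to $\mathfrak{sp}_n(\C)$.
\end{lemma}
\begin{proof}
By \eqref{Eq:orth}, the elements of $\mathfrak{sp}_n$ which are diagonal in the basis $(Y^1_\zeta)$ form a Cartan subalgebra $\h$, and $X_1\in\h$. Let $\epsilon_\zeta$ be the weight of $Y^1_\zeta$, so that $\epsilon_{-\zeta}=-\epsilon_\zeta$. The roots are the $\epsilon_\zeta-\epsilon_{\zeta'}$ with $\zeta\neq\zeta'$, and the pairs $(\zeta,\zeta')$ and $(-\zeta',-\zeta)$ give the same root.

This root takes the value $\zeta+(-\zeta')\neq0$ on $X_1$. A non-zero complex number is a sum of two numbers of modulus one in at most one way, up to order. So distinct roots take distinct non-zero values on $X_1$. As $\g$ is stable under $\operatorname{ad}X_1$, it is the sum of $\g\cap\h$ and of some root spaces.

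Draw an arrow $\zeta'\to\zeta$ when the root space of $\epsilon_\zeta-\epsilon_{\zeta'}$ lies in $\g$. The vertices which can be reached from a given one span an invariant subspace. By irreducibility, there is a path from any vertex to any other. If $\zeta''\to\zeta'\to\zeta$ with $\zeta''\neq\zeta$, the sum of the two roots is the root $\epsilon_\zeta-\epsilon_{\zeta''}$, whose root space is the bracket of the two others. Hence $\zeta''\to\zeta$. It follows that all arrows are present. Thus $\g$ contains all root spaces, and these generate $\mathfrak{sp}_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:dense}]
The three lemmas give an energy $E_*\in\C$ with $G(E_*)=\Sp_n(\C)$.

By Jordan's theorem, every finite subgroup of $\mathrm{GL}_n(\C)$ has an abelian subgroup of index at most some $J_n$. Its irreducible representations then have dimension at most $J_n$. Choose $d$ such that $\mathrm{Sym}^d\C^n$ has dimension greater than $J_n$. This representation and the adjoint representation are irreducible under $\Sp_n(\C)$, hence under the group generated by $T_1(E_*)$ and $T_2(E_*)$. By Burnside's theorem, for each of the two representations we can choose finitely many words in $T_1,T_2$ and their inverses whose images at $E_*$ form a basis of the endomorphism algebra. The determinant of this family is an entire function of $E$. Let $\Delta$ be the product of the two determinants. Then $\Delta(E_*)\neq0$.

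If $\Delta(E)\neq0$, both representations are irreducible under $G(E)$. By the first, $G(E)$ is infinite, so $\g(E)\neq0$. By the second, the invariant subspace $\g(E)$ is all of $\mathfrak{sp}_n(\C)$. Hence $G(E)=\Sp_n(\C)$.

For real $E$, the matrices $T_1(E)$ and $T_2(E)$ lie in the support of the law of $T(\omega_0,E)$, which is compact. Theorem \ref{Thm:classical} gives the statement on the exponents.
\end{proof}

\section{Localization}\label{Sec:loc}

We now return to real energies and prove the second main result.

\begin{thm}\label{Thm:loc}
Assume \textup{(H)}. Almost surely, the following holds.
\begin{enumerate}
\item The spectrum of $H_\omega$ is pure point, and no eigenvalue lies in $\D$.
\item Every eigenfunction $u$ with eigenvalue $E$ satisfies
$$\limsup_{|x|\to\infty}\frac{\log|u(x)|}{|x|}\leq-\gamma_m(E)<0 .$$
\item For every compact $I\subset\R\setminus\D$, every $p>0$ and every compactly supported $\phi\in L^2(\R)$,
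$$\sup_{t\in\R}\big\|\,|x|^pe^{-itH_\omega}\one_I(H_\omega)\phi\,\big\|_{L^2}<\infty .$$
\end{enumerate}
\end{thm}

We first show that, at a given energy, all solutions are with high probability much smaller at a given site than at distance $\ell$ from it. We then obtain such an estimate at the eigenvalues themselves, which depend on $\omega$.

\subsection{Good sites}

For $j\in\Z$ and $\ell\geq1$, let
$$g_\ell(j,E)=\min\Big\{\big(\|Y(j-\ell)\|^2+\|Y(j+\ell)\|^2\big)^{1/2}\ :\ Y\text{ solution at energy }E,\ \|Y(j)\|=1\Big\}.$$
This quantity depends only on $\omega_{j-\ell},\dots,\omega_{j+\ell-1}$.

\begin{prop}\label{Prop:good}
Let $E_0\in\R\setminus\D$ and $0<\gamma<\gamma_m(E_0)$. There are a bounded open interval $J\ni E_0$ and $c,\ell_0>0$ such that
$$\Prob\big(g_\ell(j,E)<3e^{\gamma\ell}\big)\leq e^{-c\ell}\qquad\text{for all }E\in J,\ j\in\Z,\ \ell\geq\ell_0 .$$
\end{prop}
\begin{proof}
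Put $L_r=\gamma_1(E_0)+\dots+\gamma_r(E_0)$, and fix $\varepsilon>0$ with $4\varepsilon<\gamma_m(E_0)-\gamma$. We begin with large deviations. Let $\rho$ be the irreducible subrepresentation of $\wedge^m\R^n$ spanned by the Lagrangian $m$-vectors. The Cartan decomposition gives $\|\rho(M)\|=\|\wedge^mM\|$ for $M\in\Sp_n(\R)$. By Theorems \ref{Thm:dense} and \ref{Thm:classical}, there is an integer $q$ such that
$$\Exp\log\|\wedge^rM_q(E)\|\leq(L_r+\tfrac\varepsilon2)q\quad(r=m-1,m),\qquad\Exp\log\|\rho(M_q(E))w\|\geq(L_m-\tfrac\varepsilon2)q$$
for all unit vectors $w$, and for $E=E_0$, even with $\varepsilon/3$ in place of $\varepsilon/2$. The transfer matrices and their inverses are uniformly bounded and uniformly Lipschitz in $E$ near $E_0$. So the displayed inequalities hold on an interval $J\ni E_0$.

Cut $M_\ell$ into blocks of length $q$. Then $\log\|\wedge^rM_\ell\|$ is at most a sum of bounded i.i.d.\ variables, and $\log\|\rho(M_\ell)w\|$ is a sum of bounded increments with conditional expectation at least $(L_m-\varepsilon/2)q$, both up to a bounded remainder. By the Azuma--Hoeffding inequality, outside an event of probability exponentially small in $\ell$, uniformly in $E\in J$,
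\begin{equation}\label{Eq:ldt}
\|\wedge^rM_\ell\|\leq e^{(L_r+\varepsilon)\ell}\quad(r=m-1,m),\qquad\|\wedge^mM_\ell\|\geq e^{(L_m-\varepsilon)\ell}.
\end{equation}

Let $M_-$ and $M_+$ be the transfer matrices from $j-\ell$ to $j$ and from $j$ to $j+\ell$, and put $M=M_+M_-$. Then $g_\ell(j,E)$ is the smallest singular value of the $2n\times n$ matrix
$$S=\begin{pmatrix}M_-^{-1}\\M_+\end{pmatrix},\qquad\text{that is,}\qquad g_\ell(j,E)=\frac{\|\wedge^nS\|}{\|\wedge^{n-1}S\|}.$$
We estimate this quotient in the spirit of the avalanche principle \cite{GS}. Since $\det M_-=1$,
$$\|\wedge^nS\|^2=\det\big((SM_-)^TSM_-\big)=\det(1+M^TM)\geq\|\wedge^mM\|^2 .$$
A minor of $S$ of size $n-1$ uses $a$ rows of $M_-^{-1}$ and $a'$ rows of $M_+$, with $a+a'=2m-1$. One of $a,a'$ is at most $m-1$. A symplectic matrix $A$ has the same singular values as its inverse. It satisfies $\|\wedge^aA\|\leq\|\wedge^mA\|$ for all $a$, and $\|\wedge^aA\|\leq\|\wedge^{m-1}A\|$ for $a\leq m-1$. Laplace expansion therefore gives
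$$\|\wedge^{n-1}S\|\leq C\max\big(\|\wedge^{m-1}M_-\|\,\|\wedge^mM_+\|,\ \|\wedge^mM_-\|\,\|\wedge^{m-1}M_+\|\big).$$
Apply \eqref{Eq:ldt} to $M_-$, $M_+$ and $M$. Outside an event of exponentially small probability, we get $g_\ell(j,E)\geq C^{-1}e^{(L_m-L_{m-1}-4\varepsilon)\ell}$. This exceeds $3e^{\gamma\ell}$ for large $\ell$.
\end{proof}

Fix $E_0,\gamma,J,c$ as in the proposition, and a compact interval $I\subset J$ containing $E_0$ in its interior.

\begin{definition}
A site $j\in\Z$ is \textbf{$(\ell,E)$-good} if $g_\ell(j,E)\geq2e^{\gamma\ell}$.
\end{definition}

At such a site, every solution satisfies
\begin{equation}\label{Eq:three}
\|Y(j)\|\leq e^{-\gamma\ell}\max\big(\|Y(j-\ell)\|,\|Y(j+\ell)\|\big).
\end{equation}
There is $C_0>0$ such that the matrix $S$, hence also $g_\ell(j,\cdot)$, is Lipschitz on $J$ with constant $e^{C_0\ell}$. Thus, for $E,E'\in J$,
\begin{equation}\label{Eq:stable}
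g_\ell(j,E')\geq3e^{\gamma\ell}\ \text{ and }\ |E-E'|\leq e^{-C_0\ell}\quad\Longrightarrow\quad j\text{ is }(\ell,E)\text{-good}.
\end{equation}

\subsection{Elimination of resonances}

Choose integers $\beta>C_0/\gamma$ and $K>C_0/c$. Given $\ell$, put $N=\beta\ell$ and $R=(2K+1)N$. Let $\mathcal A_\ell$ be the event that both of the following hold.
\begin{enumerate}
\item[(i)] For every $E\in I$ and each sign, there is an $(N,E)$-good site $j_\pm\in\pm\{2N,4N,\dots,2KN\}$.
\item[(ii)] For every eigenvalue $E'\in J$ of $H_{\omega,R}$ and every $j$ with $R+\ell\leq|j|\leq4\ell^2$, we have $g_\ell(j,E')\geq3e^{\gamma\ell}$.
\end{enumerate}

\begin{lemma}\label{Lem:event}
There is $c'>0$ such that $\Prob(\mathcal A_\ell)\geq1-e^{-c'\ell}$ for large $\ell$.
\end{lemma}
\begin{proof}
Take at most $Ce^{C_0N}$ points of $I$ such that every $E\in I$ is within $e^{-C_0N}$ of one of them. If (i) fails, then by \eqref{Eq:stable} there are a sign and one of these points at which $g_N<3e^{\gamma N}$ for all $K$ sites. These sites involve disjoint sets of cells. So (i) fails with probability at most $Ce^{C_0N}e^{-cKN}$.

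In (ii), the cells which determine $g_\ell(j,\cdot)$ are disjoint from those which determine $H_{\omega,R}$. Condition on the latter, and use Lemma \ref{Lem:bessel} and Proposition \ref{Prop:good}. We find that (ii) fails with probability at most $CR\ell^2e^{-c\ell}$.
\end{proof}

\begin{lemma}\label{Lem:decay}
There is a deterministic $C$ with the following property. Let $\ell$ be larger than a deterministic threshold, and suppose that $\mathcal A_\ell$ occurs. Let $Y$ be a solution at an energy $E\in I$, with $\|Y(0)\|=1$ and $\|Y(j)\|\leq\ell^3$ for all integers $|j|\leq4\ell^2$. Then
$$\|Y(x)\|\leq e^{-\gamma|x|+C\ell}\qquad\text{for all integers }x\text{ with }\ell^2\leq|x|\leq2\ell^2 .$$
\end{lemma}
\begin{proof}
By (i) and \eqref{Eq:three}, we have $\|Y(j_\pm)\|\leq\ell^3e^{-\gamma N}$. Let $\chi$ be a real smooth function, equal to $1$ on $[j_-,j_+]$ and supported in $(j_--1,j_++1)$, with derivatives bounded independently of $\ell$. Put $w=\chi u\in H^m_0(-R,R)$ and $Q_E=Q-E\langle\cdot,\cdot\rangle$.

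For $\phi\in H^m_0(-R,R)$ we have $Q_E(u,\chi\phi)=0$. The integrands of $Q_E(\chi u,\phi)$ and $Q_E(u,\chi\phi)$ agree wherever $\chi$ is locally constant. With Lemma \ref{Lem:local}, this gives
$$|Q_E(w,\phi)|\leq C\ell^3e^{-\gamma N}\|\phi\|_{H^m},\qquad\|w\|_{L^2}\geq C^{-1}.$$
Expand $w=\sum w_\nu f_\nu$ in an orthonormal eigenbasis of $H_{\omega,R}$, with eigenvalues $E_\nu$. By \eqref{Eq:garding}, the first inequality means that
$$\sum_\nu|w_\nu|^2\,\frac{(E_\nu-E)^2}{E_\nu+\theta}\leq C\ell^6e^{-2\gamma N}.$$
The fraction is at least $C^{-1}\min(1,|E_\nu-E|^2)$. Hence some eigenvalue $E'$ satisfies
$$|E-E'|\leq C\ell^3e^{-\gamma\beta\ell}\leq e^{-C_0\ell},$$
and $E'\in J$ for large $\ell$. By (ii) and \eqref{Eq:stable}, all sites with $R+\ell\leq|j|\leq4\ell^2$ are $(\ell,E)$-good.

Starting from $x$, we can now apply \eqref{Eq:three} successively $\lfloor(|x|-R)/\ell\rfloor$ times. Each application takes place at a good site, and the last site reached has modulus at most $2|x|\leq4\ell^2$. Therefore $\|Y(x)\|\leq\ell^3e^{-\gamma(|x|-R-\ell)}$. Since $R=O(\ell)$, the lemma follows.
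\end{proof}

\subsection{Spectrum and dynamics}

\begin{proof}[Proof of Theorem \ref{Thm:loc}]
Let $\mathcal A_\ell(k)$ be the translate of $\mathcal A_\ell$ centered at $k\in\Z$. By Lemma \ref{Lem:event} and the Borel--Cantelli lemma, almost surely there is $\ell_1(\omega)$ such that $\mathcal A_\ell(k)$ occurs whenever $\ell\geq\ell_1$ and $|k|\leq e^{c'\ell/2}$. We take $\ell_1$ above the threshold of Lemma \ref{Lem:decay}, and $\ell_1\geq3$.

Let $E\in I$, and let $Y$ be a non-zero solution with $\|Y(j)\|=O(1+|j|)$, normalized by $\|Y(0)\|=1$. For all large integers $|x|$, Lemma \ref{Lem:decay} applies with $\ell=\lfloor\sqrt{|x|}\rfloor$. Together with Lemma \ref{Lem:local}, it gives
\begin{equation}\label{Eq:rate}
\limsup_{|x|\to\infty}\frac{\log\|Y(x)\|}{|x|}\leq-\gamma .
\end{equation}
So $u$ is an eigenfunction. By Lemma \ref{Lem:shnol}, the spectral measure of any compactly supported function is carried, on $I$, by the countable set of eigenvalues. Such functions are dense, so the spectrum is pure point in $I$. By Lemma \ref{Lem:local}, every eigenfunction has $Y(j)\to0$, and \eqref{Eq:rate} applies to it if its eigenvalue is in $I$.

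For each rational $\gamma>0$, the interiors of countably many intervals $I$ of this kind cover the set $\{E\in\R\setminus\D:\gamma_m(E)>\gamma\}$. We work on the intersection of the corresponding almost sure events. Since $\D$ is countable, the spectrum is pure point, and (2) holds for all eigenvalues outside $\D$.

For a fixed $E\in\D$, the traces $\tr\big(\one_{[j,j+1)}(x)\,\one_{\{E\}}(H_\omega)\big)$ form a stationary non-negative sequence, whose sum is at most $n$. They therefore vanish almost surely, so $E$ is almost surely not an eigenvalue. This proves (1) and (2).

For (3) we use semi-uniform bounds on the eigenfunctions, as in \cite{dRJLS}. A compact subset of $\R\setminus\D$ is covered by finitely many of our intervals, so it suffices to treat the eigenvalues in one interval $I$. Let $(u_\nu)$ be an orthonormal eigenbasis of the range of $\one_I(H_\omega)$. Let $k_\nu$ be an integer at which $\|Y_\nu\|$ is maximal over $\Z$. By Lemma \ref{Lem:local}, $\|Y_\nu(k_\nu)\|\leq C$. Lemma \ref{Lem:decay}, centered at $k_\nu$, applies to $Y_\nu/\|Y_\nu(k_\nu)\|$ for all $\ell\geq\ell_1+C\log(2+|k_\nu|)$. Using the trivial bound closer to $k_\nu$, we get
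\begin{equation}\label{Eq:sule}
|u_\nu(x)|\leq C(\omega)\,e^{C\log^2(2+|k_\nu|)}\,e^{-\gamma|x-k_\nu|/2}\qquad(x\in\R).
\end{equation}
For large $A$, each $u_\nu$ with $|k_\nu|\leq A$ thus has at least half of its mass in $[-2A,2A]$. By Lemma \ref{Lem:bessel}, there are at most $CA$ such indices $\nu$. Finally, the norm in (3) is bounded for all $t$ by
$$\sum_\nu|\langle\phi,u_\nu\rangle|\,\big\||x|^pu_\nu\big\|_{L^2}\leq C(\omega,\phi,p)\sum_\nu(1+|k_\nu|)^p\,e^{2C\log^2(2+|k_\nu|)}\,e^{-\gamma|k_\nu|/2}<\infty .\qedhere$$
\end{proof}

\appendix

\section{Proof of Lemma \ref{Lem:floquet}}\label{App:floquet}

We drop the index $i$, and extend the cell periodically. We look for a solution of the form
$$Y(x)=\diag(1,\xi,\dots,\xi^{n-1})\,e^{kx}P(x),\qquad P\text{ of period }1.$$
Conjugation by the diagonal matrix turns $\Lambda$ into $\xi\Gamma$, where $\Gamma$ is the cyclic shift matrix. It multiplies the entry $B_{rs}$ by $\xi^{s-r}$. As $B$ is strictly lower triangular, the resulting matrix $B_\xi$ is $O(|\xi|^{-1})$ in $L^\infty$. The equation for $P$ is
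$$(\mathcal L-B_\xi)P=(\xi-k)P,\qquad\mathcal L=\partial+\xi(1-\Gamma).$$

The operator $\mathcal L$ is normal on $L^2(\R/\Z,\C^n)$, with eigenvalues $2\pi il+(1-\zeta)\xi$ for $l\in\Z$ and $\zeta\in U_n$. For $\xi\in\Omega$, zero is a simple eigenvalue, with constant eigenvector $e=(1,\dots,1)$. All other eigenvalues have modulus greater than $\delta$. The resolvent of $\mathcal L$ on the circle of radius $\delta/2$ has norm at most $2/\delta$.

For large $\xi_0$, the Riesz projection $\Pi$ of $\mathcal L-B_\xi$ along this circle is therefore of rank one, and differs from that of $\mathcal L$ by $O(|\xi|^{-1})$. It is holomorphic in $\xi\in\Omega$, as an operator with values in $H^1$. Put $P=\Pi e$, and let $\xi-k$ be its eigenvalue. Since $\mathcal L$ is normal, $|\xi-k|\leq\|B_\xi\|=O(|\xi|^{-1})$. Moreover
$$\|P-e\|_{L^2}=O(|\xi|^{-1}),\qquad\|\mathcal L(P-e)\|_{L^2}=\|(B_\xi+\xi-k)P\|_{L^2}=O(|\xi|^{-1}).$$

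It remains to pass to the uniform norm. In an orthonormal eigenbasis of $\Gamma$, the operator $\mathcal L$ is the direct sum of the scalar operators $\partial+\kappa$ with $\kappa=(1-\zeta)\xi$. For $\zeta=1$ we use the Sobolev inequality. For $\zeta\neq1$, the inverse of $\partial+\kappa$ is the convolution with the periodic function given on $[0,1)$ by
$$\frac{e^{-\kappa x}}{1-e^{-\kappa}}=\frac{e^{\kappa(1-x)}}{e^{\kappa}-1}.$$
Since $\dist(\kappa,2\pi i\Z)>\delta$, this function is bounded by a constant depending only on $\delta$: use the first expression if $\operatorname{Re}\kappa\geq0$ and the second otherwise. Hence $\|P-e\|_{L^\infty}=O(|\xi|^{-1})$. As $e^{kx}=e^{\xi x}(1+O(|\xi|^{-1}))$ on $[0,1]$, we obtain \eqref{Eq:asymp}.\qed

\section{Proof of Lemma \ref{Lem:shnol}}\label{App:shnol}

Write $H=H_\omega$, let $\varrho$ be the spectral measure of $\phi$, and put $\|u\|_*=\|(1+|x|)^{-1}u\|_{L^2}$. It suffices to consider energies in an interval $I$ of length one. Divide $I$ into $2^p$ equal intervals. For $E\in I$, let $A$ be the one containing $E$, and let $E_A$ be its midpoint. For $\varrho$-almost every $E$ we have $\varrho(A)>0$ for all $p$, and we set
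$$u_{p,E}=\varrho(A)^{-1}\one_A(H)\phi,\qquad w_{p,E}=(H-E_A)u_{p,E}.$$
For fixed $p$ and varying $A$, each of these two families is orthogonal. Their norms are at most $\varrho(A)^{-1/2}$ and $2^{-p}\varrho(A)^{-1/2}$, respectively. Lemma \ref{Lem:bessel} then gives
$$\int_I\big(\|u_{p,E}\|_*^2+4^p\|w_{p,E}\|_*^2\big)\,d\varrho(E)\leq C .$$

By Fatou's lemma, for almost every $E$ the integrand is bounded along a subsequence. Along it, $u_{p,E}$ is bounded in $L^2_{\mathrm{loc}}$ and $(H-E)u_{p,E}\to0$ in $L^2_{\mathrm{loc}}$. By variation of constants in \eqref{Eq:system}, the function $u_{p,E}$ differs from a solution at energy $E$ by a term which tends to zero locally uniformly. The solution space is finite-dimensional, so a further subsequence converges locally uniformly to a solution $u$, with $\|u\|_*<\infty$. Since $\langle u_{p,E},\phi\rangle=1$ and $\phi$ has compact support, $u\neq0$. Lemma \ref{Lem:local} gives $\|Y(j)\|=O(1+|j|)$.\qed

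\end{document}
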